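\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Boltzmann entropy is extremal:\\ $\Phi$-entropic inequalities beyond the binomial-Poisson case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
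Chafa\"{\i} showed that binomial-Poisson laws and the M/M/$\infty$ queue satisfy $\Phi$-entropic inequalities whose constants do not depend on $\Phi$, as long as $1/\Phi''$ is concave. We prove that this independence holds for every probability measure and every Markov process. A bound on Boltzmann entropy by an arbitrary jump form, by a gradient form, or by an average of entropies implies the same bound for all these $\Phi$, with the same constant. The concavity of $1/\Phi''$ is necessary, already for a single Poisson law. We deduce an extension of the binomial inequality to all ultra-log-concave laws of finite order, the exact range of constants in the binomial-Poisson inequality, and the fact that no such $\Phi$-entropy contracts more slowly than Boltzmann entropy. The proof passes to the variable $\Phi'(f)$ and decomposes a log-concave function into truncated exponentials.
\end{abstract}

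\section{Introduction}

We study how an entropic inequality depends on the convex function $\Phi$ from which the entropy is built. Our starting point is the work of Chafa\"{\i} \cite{C06}, whose notation is recalled below. Call $\Phi$ \emph{admissible} when $\Phi''>0$ and $1/\Phi''$ is concave. If $M$ is the law of a sum $X$ of $n$ independent Bernoulli variables with parameters $p_i=1-q_i$, then by \cite[Theorem 2.3]{C06}, for every admissible $\Phi$,
\begin{equation}\label{eq:bern}
\Ent_M^\Phi(f)\le \max_i(p_iq_i)\,\E\big[(n-X)A^\Phi(f,\D f)(X)+XA^\Phi(f,\D^*f)(X)\big].
\end{equation}
A limit gives the Poisson inequality
\begin{equation}\label{eq:pois}
\Ent^\Phi_{\cP(\rho)}(f)\le\rho\,\E_{\cP(\rho)}A^\Phi(f,\D f),
\end{equation}
due to Wu \cite{W} for $\Phi(u)=u\log u$ and to \cite{C04} in general. It follows that all these $\Phi$-entropies decay along the M/M/$\infty$ queue at least at the service rate \cite[Theorem 3.1]{C06}.

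In each of these statements, the constant which works for $u\log u$ works for the whole admissible class. The proofs obtain this from a product structure or from a commutation formula. Other results on general $\Phi$ also rest on a structure of the model: a Bakry-\'Emery condition in \cite{AMTU,C04}, a Bochner inequality in \cite{JY}, contractive couplings in \cite{Co}, and a contractive transport from Poisson space in \cite{LS}. Without such a structure, the comparisons known to us are of two kinds. The variance gives the weakest inequality, by linearisation \cite{R,BG}. For power functions, logarithmic Sobolev inequalities imply Beckner inequalities; see \cite{LO,LLWW} for gradient forms, and \cite{APS} for jump forms, where the constant is within a factor three of the best possible.

We show that no structure is needed. Let $Q$ be any probability measure on a space $E$, and $W$ any positive measure on $E\times E$. Our main result, Theorem \ref{th:main}, says that if
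\[
\Ent_Q^\Phi(f)\le\int A^\Phi\big(f(x),f(y)-f(x)\big)\,dW(x,y)\qquad\text{for all }f
\]
holds for $\Phi(u)=u\log u$, then it holds for every admissible $\Phi$. The inequalities \eqref{eq:bern} and \eqref{eq:pois} have this form, and so do modified logarithmic Sobolev inequalities of jump processes, reversible or not. Entropy factorisations and strong data processing inequalities reduce to it, and the same proof applies to gradient forms. Conversely, no other smooth non-affine $\Phi$ has this property (Theorem \ref{th:conv}). We have not found these results in the literature.

The idea is that in the variable $\Phi'(f)$ both sides become linear in the second derivative $\psi$ of the Legendre transform of $\Phi$, under one linear constraint, and that admissibility makes $\psi$ log-concave. Boltzmann entropy corresponds to an exponential $\psi$. Reducing such a problem to truncated exponentials is the localisation principle of Kannan, Lov\'asz and Simonovits \cite{KLS}, in the form developed by Fradelizi and Gu\'edon \cite{FG}. We prove directly the one-dimensional version that we need.

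\textbf{Outline of the article.} The introduction ends with notation. Section \ref{se:static} contains the transfer theorem and its binomial-Poisson consequences. Section \ref{se:dyn} deals with Markov semi-groups, interacting queues and diffusions. Section \ref{se:cvx} contains the two convexity lemmas behind the transfer, its converse, and two counterexamples which mark its limits.

\subsection{Binomial-Poisson laws and the M/M/$\infty$ queue}

We write $\cB(n,p)$ for the binomial law, with $q:=1-p$, and $\cP(\rho)$ for the Poisson law of mean $\rho$. The discrete gradients are $\D f(k):=f(k+1)-f(k)$ and $\D^*f(k):=f(k-1)-f(k)$. The value $\D^*f(0)$ will always carry a zero coefficient. The M/M/$\infty$ queue with rates $\lambda,\mu>0$ has generator $\lambda\D f(k)+\mu k\D^*f(k)$ and reversible law $\cP(\lambda/\mu)$. Started from $n$, its law at time $t$ is
\begin{equation}\label{eq:mehler}
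\cB(n,e^{-\mu t})*\cP\big(\tfrac\lambda\mu(1-e^{-\mu t})\big).
\end{equation}

\subsection{Convex functionals}

Throughout, $\Phi$ is a smooth function on an open interval $\cI$, and $\cK(E,\cI)$ is the set of measurable functions on $E$ with values in a compact subset of $\cI$. We put $\Ent_Q^\Phi(f):=\E_Q\Phi(f)-\Phi(\E_Qf)$. The three transforms of \cite{C06} are
\begin{gather*}
A^\Phi(u,v):=\Phi(u+v)-\Phi(u)-\Phi'(u)v,\\
B^\Phi(u,v):=(\Phi'(u+v)-\Phi'(u))v,\qquad C^\Phi(u,v):=\Phi''(u)v^2.
\end{gather*}
It is convenient to write the first one as a Bregman divergence,
\[
d^\Phi(a,b):=A^\Phi(a,b-a)=\int_a^b(\Phi'(z)-\Phi'(a))\,dz=\int_a^b(b-z)\Phi''(z)\,dz.
\]
Then $B^\Phi(a,b-a)=d^\Phi(a,b)+d^\Phi(b,a)$, and for every $c\in\cI$,
\begin{equation}\label{eq:bias}
\E_Q\,d^\Phi(c,f)=\Ent_Q^\Phi(f)+d^\Phi(c,\E_Qf).
\end{equation}
For Boltzmann entropy, $\Phi(u)=u\log u$ on $\R_+^*$, we omit the superscript. Thus $d(a,b)=b\log(b/a)-b+a$.

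The functions $u\log u$ and $u^\alpha$, $1<\alpha\le2$, are admissible. By \cite[Theorem 4.4]{C06}, the hypothesis used in that article, the convexity of $A^\Phi$, holds exactly when $\Phi$ is affine or admissible. In that case the $\Phi$-entropy tensorises: $\Ent^\Phi_{Q}(f)\le\sum_i\E_Q\Ent^\Phi_{Q_i}(f)$ for $Q=Q_1\otimes\cdots\otimes Q_n$.

\section{From Boltzmann entropy to $\Phi$-entropic inequalities}\label{se:static}

Let $\Phi$ be admissible, let $(E,Q)$ be a probability space, and let $f\in\cK(E,\cI)$ have mean $m$. The map $u\mapsto\Phi'(u)-\Phi'(m)$ sends $\cI$ onto an open interval $\cI^*\ni0$. Let $\omega$ be its inverse, and set
\begin{equation}\label{eq:dual}
\psi:=\omega'=\frac1{\Phi''(\omega)},\qquad\theta:=\Phi'(f)-\Phi'(m),\qquad\text{so that}\quad f=\omega(\theta).
\end{equation}
Given $\alpha<0<\beta$, we write $\bar\theta:=\max(\alpha,\min(\theta,\beta))$. The following lemma controls the $\Phi$-entropy of $f$ by the Boltzmann entropies of the functions $e^{\gamma\bar\theta}$. It uses Lemmas \ref{le:dual} and \ref{le:peel}, whose proofs are independent of Sections \ref{se:static} and \ref{se:dyn}.

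\begin{lem}[Reduction to exponentials]\label{le:red}
Let $\sigma$ be a positive Borel measure on $\cI^*$ such that, for all $\alpha<0<\beta$ in $\cI^*$ and all $\gamma\neq0$,
\begin{equation}\label{eq:hyp}
\Ent_Q(e^{\gamma\bar\theta})\le\gamma^2\int_{(\alpha,\beta)}e^{\gamma s}\,d\sigma(s).
\end{equation}
Then $\Ent_Q^\Phi(f)\le\int\psi\,d\sigma$.
\end{lem}

\begin{proof}
We may assume that $f$ is not a.s.\ constant. The essential infimum $s_-$ and supremum $s_+$ of $\theta$ then lie in $\cI^*$, and $s_-<0<s_+$. On $J:=(s_-,s_+)$, put
\[
g(s):=Q(\theta>s)\quad\text{for }s\ge0,\qquad g(s):=-Q(\theta<s)\quad\text{for }s<0.
\]
We have $sg(s)>0$ for $s\neq0$. By Fubini's theorem, $\E_Q\int_0^\theta\chi(s)\,ds=\int_Jg\chi\,ds$ for every bounded Borel function $\chi$. By Lemma \ref{le:dual} and \eqref{eq:bias}, the function $\psi$ is log-concave and
\[
\int_Jg\psi\,ds=\E_Qf-m=0,\qquad\int_Jsg\psi\,ds=\E_Q\,d^\Phi(m,f)=\Ent_Q^\Phi(f).
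\]

Let $e(s)=e^{\gamma s}\one_{(\alpha,\beta)}(s)$, where $s_-\le\alpha<0<\beta\le s_+$ and $\int_Jge\,ds=0$. We claim that
\begin{equation}\label{eq:needle}
\int_Jsge\,ds\le\int e\,d\sigma.
\end{equation}
If $\gamma\ne0$, then $\E_Qe^{\gamma\bar\theta}-1=\gamma\int_Jge\,ds=0$. Hence, by \eqref{eq:bias} and \eqref{eq:dexp},
\[
\Ent_Q(e^{\gamma\bar\theta})=\E_Q\,d(1,e^{\gamma\bar\theta})=\gamma^2\,\E_Q\int_0^{\bar\theta}se^{\gamma s}\,ds=\gamma^2\int_Jsge\,ds,
\]
and \eqref{eq:needle} is the hypothesis \eqref{eq:hyp}. If $\gamma=0$, then $\E_Q\bar\theta=0$, and \eqref{eq:hyp} gives
\[
\int_Jsge\,ds=\tfrac12\Var_Q(\bar\theta)=\lim_{t\to0}t^{-2}\Ent_Q(e^{t\bar\theta})\le\sigma((\alpha,\beta)).
\]

Fix $\delta>0$. Lemma \ref{le:peel} provides an at most countable sum $S$ of positive multiples of such functions $e$, with $S\le\psi+\delta$ on $J$ and $\int_J|g|(\psi-S)_+\,ds\le\delta\int_J|g|\,ds$. By monotone convergence, \eqref{eq:needle} holds for $S$. With $R:=\sup_J|s|$, we have $0\le sg\le R|g|$, and therefore
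\[
\Ent_Q^\Phi(f)\le\int_JsgS\,ds+R\int_J|g|(\psi-S)_+\,ds
\le\Big(1+\frac\delta{\inf_J\psi}\Big)\int\psi\,d\sigma+R\delta\int_J|g|\,ds.
\]
Since $\inf_J\psi>0$, it remains to let $\delta\to0$.
\end{proof}

\begin{thm}[Transfer of entropic inequalities]\label{th:main}
Let $Q$ be a probability measure on a measurable space $E$, and let $W$ be a positive measure on $E\times E$. Assume that
\begin{equation}\label{eq:ent}
\Ent_Q(f)\le\int d(f(x),f(y))\,dW(x,y)\qquad\text{for all }f\in\cK(E,\R_+^*).
\end{equation}
Then, for every admissible $\Phi$ and every measurable $f:E\to\cI$ with $f,\Phi(f)\in\mathrm{L}^1(Q)$,
\begin{equation}\label{eq:phi}
\Ent^\Phi_Q(f)\le\int d^\Phi(f(x),f(y))\,dW(x,y).
\end{equation}
\end{thm}

The corresponding statement for the $B$ transform is the case of a symmetric $W$.

\begin{proof}
Assume first that $f\in\cK(E,\cI)$. With the notation \eqref{eq:dual}, define a positive measure $\sigma$ by
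\[
\int\chi\,d\sigma:=\int\Big(\int_{\theta(x)}^{\theta(y)}(s-\theta(x))\chi(s)\,ds\Big)dW(x,y),\qquad\chi\ge0.
\]
The inner oriented integral is the integral of $|s-\theta(x)|\chi(s)$ over the points between $\theta(x)$ and $\theta(y)$. By Lemma \ref{le:dual}, $\int\psi\,d\sigma$ is the right hand side of \eqref{eq:phi}.

Let $\alpha<0<\beta$ and $\gamma\ne0$. From \eqref{eq:ent} and \eqref{eq:dexp},
\[
\Ent_Q(e^{\gamma\bar\theta})\le\gamma^2\int\Big(\int_{\bar\theta(x)}^{\bar\theta(y)}(s-\bar\theta(x))e^{\gamma s}\,ds\Big)dW(x,y).
\]
A point $s$ strictly between $\bar\theta(x)$ and $\bar\theta(y)$ belongs to $(\alpha,\beta)$, lies between $\theta(x)$ and $\theta(y)$, and satisfies $|s-\bar\theta(x)|\le|s-\theta(x)|$. Thus \eqref{eq:hyp} holds, and Lemma \ref{le:red} gives \eqref{eq:phi}.

For general $f$, let $f_n$ be its truncations to compact intervals which increase to $\cI$ and contain a fixed point $c$. The formula $d^\Phi(a,b)=\int_a^b(b-z)\Phi''(z)\,dz$ shows that truncation does not increase the right hand side of \eqref{eq:phi}. Moreover $\E_Qf_n\to\E_Qf$ and $d^\Phi(c,f_n)\uparrow d^\Phi(c,f)$, so the left hand side converges by \eqref{eq:bias}.
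\end{proof}

Nothing requires $W$ to live on the support of $Q$. This freedom allows entropies on the right hand side, as in approximate tensorisation and block factorisation.

\begin{cor}[Transfer of factorisations]\label{co:fact}
Let $K$ be a Markov kernel from a measure space $(Z,\nu)$ to $E$. If the inequality
\[
\Ent_Q^\Phi(f)\le\int_Z\Ent^\Phi_{K(z,\cdot)}(f)\,d\nu(z),\qquad f\in\cK(E,\cI),
\]
holds for $\Phi(u)=u\log u$, then it holds for every admissible $\Phi$.
\end{cor}

\begin{proof}
View $Q$ as a measure on the disjoint union $E\sqcup Z$, and put $W(dz,dy):=\nu(dz)K(z,dy)$. For $f\in\cK(E\sqcup Z,\cI)$, identity \eqref{eq:bias} gives
\[
\int d^\Phi(f(z),f(y))\,dW(z,y)=\int_Z\Big(\Ent^\Phi_{K(z,\cdot)}(f)+d^\Phi(f(z),Kf(z))\Big)d\nu(z).
\]
The hypothesis thus implies \eqref{eq:ent} on $E\sqcup Z$. Given $f\in\cK(E,\cI)$, extend it by $Kf$ on $Z$ and apply \eqref{eq:phi}.
\end{proof}

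We return to binomial-Poisson laws. By Theorem \ref{th:main}, only Boltzmann entropy needs to be computed. For $p\in(0,1)$ and $r>0$, let $m_r:=q+pr$ and
\[
F_{a,b}(r):=a\,d(1,r)+b\,d(r,1)-\big(pr\log r-m_r\log m_r\big).
\]
Let $\cR_p$ be the closed convex set of pairs $(a,b)\in\R_+^2$ such that $F_{a,b}\ge0$ on $\R_+^*$. By homogeneity, these are the pairs for which
\begin{equation}\label{eq:two}
\Ent_{\cB(1,p)}(f)\le a\,d(f(0),f(1))+b\,d(f(1),f(0))\qquad\text{for all }f>0.
\end{equation}
The next lemma is a calculus argument in the spirit of \cite{BL}. Its first assertion is in \cite[Lemma 2.2]{C06}.

\begin{lem}[Two point constants]\label{le:two}
The pair $(pq^2,p^2q)$ belongs to $\cR_p$. For every positive $r\ne1$, the system
\begin{equation}\label{eq:sys}
a\log r+b(1-1/r)=p\log(r/m_r),\qquad a(r-1)+b\log r=q\log m_r
\end{equation}
has a unique solution $(a_r,b_r)$. This pair belongs to $\cR_p$, and $F_{a_r,b_r}(r)=0$.
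\end{lem}

\begin{proof}
For all real $a,b$, the function $F=F_{a,b}$ satisfies $F(1)=F'(1)=0$ and
\[
x^2m_xF''(x)=N(x):=(ax+b)(q+px)-pqx.
\]
For $(a,b)=(pq^2,p^2q)$ we get $N(x)=p^2q^2(x-1)^2$, so $F\ge0$.

The system \eqref{eq:sys} says that $F'(r)=0$ and $F(r)-rF'(r)=0$. Its determinant $\log^2r-(r-1)^2/r$ is negative. For its solution, $F$ has double zeros at $1$ and $r$, so the non-zero polynomial $N$ has two distinct positive roots. This forces $ab>0$, and then $a,b>0$, since otherwise $N<0$ on $\R_+^*$. By Rolle's theorem, $F$ has at most four zeros counted with multiplicity. Hence it does not change sign, and $F(0^+)=+\infty$ gives $F\ge0$.
\end{proof}

A law $M$ on $\{0,\dots,n\}$ is \emph{ultra-log-concave of order $n$} if the sequence $w_k:=M(k)/\binom nk$ is log-concave and its support is an interval. We attach to it the weights
\[
v(k):=\frac{w_kw_{k+1}}{(w_k+w_{k+1})^2}\le\frac14,
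\]
with $v(k):=0$ unless both $k$ and $k+1$ are in the support. For $\cB(n,p)$, we have $v(k)=pq$ for $0\le k<n$.

\begin{thm}[Ultra-log-concave entropic inequalities]\label{th:ulc}
Let $X=X_0+X_1+\cdots+X_\ell$ be a sum of independent variables, where $X_0\sim\cP(\rho)$ with $\rho\ge0$, and where for $i\ge1$ the law of $X_i$ is ultra-log-concave of order $n_i\ge1$ with weights $v_i$. Let $M$ be the law of $X$. For every admissible $\Phi$ and $f\in\cK(\N,\cI)$,
\[
\Ent_M^\Phi(f)\le\E\Big[\Big(\rho+\sum_{i=1}^\ell(n_i-X_i)v_i(X_i)\Big)A^\Phi(f,\D f)(X)
+\sum_{i=1}^\ell X_iv_i(X_i-1)\,A^\Phi(f,\D^*f)(X)\Big].
\]
\end{thm}

Taking $\rho=0$ and $n_i=1$, and bounding $v_i$ by $\max_jp_jq_j$, gives \eqref{eq:bern}. Taking $\ell=1$ and $X_1$ binomial gives \cite[Corollary 2.5]{C06}. Moreover, every ultra-log-concave law of order $n$ satisfies \eqref{eq:bern} with the constant $1/4$, whether or not it is a convolution of Bernoulli laws. This constant is attained for $\cB(n,1/2)$, $\Phi(u)=u^2$ and $f$ linear on $\{0,\dots,n\}$.

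\begin{proof}
By tensorisation and \eqref{eq:pois}, we may assume that $\rho=0$ and $\ell=1$, and we drop the index. By Theorem \ref{th:main}, we may assume that $\Phi(u)=u\log u$, and then that $\E_Mf=1$. We adapt an argument of Cryan, Guo and Mousa \cite{CGM}, which relies on the logarithm.

On $\{0,1\}^n$, consider the exchangeable laws $Q(x):=w_{|x|}$ and $P(x):=f(|x|)Q(x)$, where $|x|=\sum_ix_i$. Let $H_j$ be the relative entropy of their marginals on the first $j$ coordinates, so that $H_0=0$ and $H_n=\Ent_M(f)$. The marginal of $Q$ has the form $w^{(j)}_{|x|}$, where $w^{(n)}=w$ and $w^{(j-1)}_k=w^{(j)}_k+w^{(j)}_{k+1}$. This operation preserves log-concave sequences with interval support.

Condition on the first $j\le n-2$ coordinates, with sum $k$, and let $P',Q'$ be the conditional laws of the next two, $(Y_1,Y_2)$. The covariance of $Y_1$ and $Y_2$ under $Q'$ has the sign of $w^{(j+2)}_kw^{(j+2)}_{k+2}-(w^{(j+2)}_{k+1})^2\le0$. Let $\varphi$ be the density of the one-coordinate marginal $P_1'$ with respect to $Q_1'$. As $\varphi$ is affine on $\{0,1\}$, we get $\E_{Q'}[\varphi(Y_1)\varphi(Y_2)]\le1$. The variational formula for relative entropy gives
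\[
\Ent(P'\,|\,Q')\ge\E_{P'}\log\big(\varphi(Y_1)\varphi(Y_2)\big)-\log\E_{Q'}[\varphi(Y_1)\varphi(Y_2)]\ge2\,\Ent(P'_1\,|\,Q'_1).
\]
Averaging under $P$, we obtain $H_{j+2}-H_j\ge2(H_{j+1}-H_j)$. So $j\mapsto H_j$ is convex, and
\[
H_n\le n(H_n-H_{n-1})=n\sum_{k=0}^{n-1}\binom{n-1}k(w_k+w_{k+1})\,\Ent_{\cB(1,\pi_k)}(f(k+\cdot)),
\]
where $\pi_k:=w_{k+1}/(w_k+w_{k+1})$. Only the terms with $w_kw_{k+1}>0$ contribute. By Lemma \ref{le:two}, we can apply \eqref{eq:two} to them with $(a,b)=v(k)(1-\pi_k,\pi_k)$. The result follows from $n\binom{n-1}kw_k=(n-k)M(k)$ and $n\binom{n-1}kw_{k+1}=(k+1)M(k+1)$.
\end{proof}

For binomial-Poisson laws, the pair $(pq^2,p^2q)$ of \cite[Corollary 2.5]{C06} is one of a continuum of optimal pairs.

\begin{cor}[Exact binomial-Poisson constants]\label{co:bp}
Let $M_n:=\cB(n,p)*\cP(\rho)$ with $n\ge1$, $p\in(0,1)$ and $\rho\ge0$, and let $a,b\ge0$. The inequality
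\begin{equation}\label{eq:bp}
\Ent^\Phi_{M_n}(f)\le\rho\,\E_{M_n}A^\Phi(f,\D f)+n\,\E_{M_{n-1}}\big[aA^\Phi(f,\D f)+bA^\Phi(f+\D f,-\D f)\big]
\end{equation}
holds for all admissible $\Phi$ and all $f:\N\to\cI$ with $f,\Phi(f)\in\mathrm{L}^1(M_n)$ if and only if $(a,b)\in\cR_p$. For $(a,b)=(a_r,b_r)$, equality holds when $\Phi(u)=u\log u$ and $f(k)=r^k$.
\end{cor}

\begin{proof}
If $(a,b)\in\cR_p$, tensorising $n$ copies of \eqref{eq:two} with \eqref{eq:pois} gives \eqref{eq:bp} for Boltzmann entropy, and Theorem \ref{th:main} applies. Conversely, $f(k)=r^k$ is a product function of the $n+1$ summands, so tensorisation of Boltzmann entropy is an equality for it. So is \eqref{eq:pois}. The right hand side of \eqref{eq:bp} minus its left hand side is therefore $nF_{a,b}(r)\,\E_{M_{n-1}}f$.
\end{proof}

By \eqref{eq:mehler}, this determines the local inequalities of the M/M/$\infty$ queue of the form \eqref{eq:bp}. Letting $r\to0$ in \eqref{eq:sys} gives the one-sided pair $(q\log(1/q),0)\in\cR_p$. Since $qM_{n-1}\le M_n$, this pair refines, for these laws, the bound $\Ent^\Phi_{M_n}(f)\le|\log M_n(0)|\,\E_{M_n}A^\Phi(f,\D f)$ of \cite{LS}.

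\section{Entropies along Markov processes}\label{se:dyn}

Let $K$ be a Markov kernel from a probability space $(Z,\nu)$ to $E$, and let $Q:=\nu K$. Denote by $\eta(\Phi)\in[0,1]$ the smallest constant such that
\[
\Ent^\Phi_\nu(Kf)\le\eta(\Phi)\,\Ent_Q^\Phi(f)\qquad\text{for all }f\in\cK(E,\cI).
\]

\begin{thm}[Boltzmann entropy dissipates slowest]\label{th:diss}
For every admissible $\Phi$,
\[
\eta(u^2)\le\eta(\Phi)\le\eta(u\log u).
\]
In particular, let $(\bP_t)_{t\ge0}$ be any Markov semi-group with invariant probability measure $Q$. If $\Ent_Q(\bP_tf)\le c(t)\Ent_Q(f)$ for all $f\in\cK(E,\R_+^*)$, then for every admissible $\Phi$ and $f\in\cK(E,\cI)$,
\[
\Ent^\Phi_Q(\bP_tf)\le c(t)\,\Ent_Q^\Phi(f).
\]
\end{thm}

\begin{proof}
The lower bound is known \cite{R,BG}, and comes from $f=u+\eps g$ with $\eps\to0$. For the upper bound, we may assume that $\eta:=\eta(u\log u)<1$. We have
\[
\Ent_Q^\Phi(f)=\Ent^\Phi_\nu(Kf)+\int_Z\Ent^\Phi_{K(z,\cdot)}(f)\,d\nu(z).
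\]
Hence $\eta(\Phi)\le\eta$ is the inequality of Corollary \ref{co:fact} for the measure $\nu/(1-\eta)$.
\end{proof}

For the M/M/$\infty$ queue, $c(t)=e^{-\mu t}$ gives back the rate of \cite[Theorem 3.1]{C06} for general $\Phi$. A particular $\Phi$ may decay faster along a particular process, as the variance does along the queue. But the two bounds of Theorem \ref{th:diss} coincide for the Ornstein-Uhlenbeck semi-group, so the general comparison cannot be improved for any admissible $\Phi$.

It was suggested in the introduction of \cite{C06} that the inequalities proved there should extend to interacting birth and death processes. Theorems \ref{th:main} and \ref{th:diss} reduce this question, for every such process, to the case $u\log u$. They apply for instance to the spin systems of \cite{DPP} and to the zero-range processes of \cite{HS}. Here is an example with the $A$ transform.

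\begin{cor}[Interacting queues]
Let $Q$ be a law on $\N^d$ with finite mean and downward closed support. Put $w(x):=Q(x)\prod_ix_i!$ and, on the support, $\lambda_i(x):=w(x+e_i)/w(x)$. Assume that for each $x$ in the support, the matrix
\[
\Big(1-\frac{w(x)\,w(x+e_i+e_j)}{w(x+e_i)\,w(x+e_j)}\Big)_{i,j},
\]
indexed by the $i,j$ with $\lambda_i(x),\lambda_j(x)>0$, is positive semi-definite. Then for every admissible $\Phi$ and $f\in\cK(\N^d,\cI)$,
\[
\Ent_Q^\Phi(f)\le\sum_xQ(x)\sum_{i=1}^d\lambda_i(x)\,A^\Phi\big(f(x),f(x+e_i)-f(x)\big).
\]
\end{cor}

\begin{proof}
The case $\Phi(u)=u\log u$ is due to Chen and Wang \cite[Theorem 4.22]{CW}. Apply Theorem \ref{th:main}.
\end{proof}

Here $Q$ is the reversible law of $d$ infinite-server queues with unit service rate and arrival rates $\lambda_i(x)$.

\begin{rem}[Beckner inequalities]
Let $\mathcal{E}(f,g)=\frac12\int(f(y)-f(x))(g(y)-g(x))\,dW$ with $W$ symmetric, and assume that $\rho_0\Ent_Q(f)\le\mathcal{E}(f,\log f)$ for all $f$. For $1<p\le2$, Theorem \ref{th:main} gives
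\[
\alpha_p\big(\E_Qf^p-(\E_Qf)^p\big)\le\tfrac p2\,\mathcal{E}(f,f^{p-1})\qquad\text{with }\alpha_p=\rho_0/2,
\]
whereas the uniform bound of \cite[Theorem 2.1]{APS} is $\rho_0/6$. For powers there is a shortcut: when $1<p<2$, $u^{p-2}$ is a multiple of $\int_0^\infty s^{p-2}(u+s)^{-1}ds$, so one can integrate the inequalities for $f+s$. Such mixtures are analytic, and therefore do not exhaust the admissible class.
\end{rem}

\begin{rem}[$\Phi$-ribbons]
The $\Phi$-ribbon of finitely valued variables $X_1,\dots,X_k$ is the set of $\lambda\in\R_+^k$ such that $\sum_i\lambda_i\Ent^\Phi(\E[f|X_i])\le\Ent^\Phi(f)$ for all $f$. Beigi and Gohari \cite{BG} showed that $u^2$ gives the largest ribbon. The defining inequality is automatic if $\sum_i\lambda_i\le1$, and otherwise reads $(\sum_i\lambda_i-1)\Ent^\Phi(f)\le\sum_i\lambda_i\E\,\Ent^\Phi(f\,|\,X_i)$. By Corollary \ref{co:fact}, the ribbon of $u\log u$, which is the hypercontractivity ribbon, is the smallest one.
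\end{rem}

We end this section with the continuous space statement, which needs no curvature assumption.

\begin{thm}[Gradient forms]\label{th:grad}
Let $Q$ be a Borel probability measure on a Riemannian manifold $E$, and let $c>0$. If
\[
\Ent_Q^\Phi(f)\le c\,\E_Q\big[\Phi''(f)|\nabla f|^2\big]\qquad\text{for all smooth }f\in\cK(E,\cI)
\]
holds for $\Phi(u)=u\log u$, then it holds for every admissible $\Phi$.
\end{thm}

\begin{proof}
With the notation \eqref{eq:dual}, we may assume that $\E_Q|\nabla\theta|^2<\infty$. Define $\sigma$ by $\int\chi\,d\sigma:=c\,\E_Q[\chi(\theta)|\nabla\theta|^2]$. Then $\int\psi\,d\sigma$ is the desired right hand side. Given $\alpha<0<\beta$, choose smooth functions $0\le\chi_n\uparrow\one_{(\alpha,\beta)}$, and let $\theta_n:=\int_0^\theta\chi_n(s)\,ds$. These converge uniformly to $\bar\theta$, and
\[
\Ent_Q(e^{\gamma\theta_n})\le c\gamma^2\,\E_Q\big[e^{\gamma\theta_n}\chi_n(\theta)^2|\nabla\theta|^2\big].
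\]
Dominated convergence gives \eqref{eq:hyp}, and Lemma \ref{le:red} applies.
\end{proof}

\section{Convexity and $\Phi$-calculus in the dual variable}\label{se:cvx}

\begin{lem}[Dual variable]\label{le:dual}
Let $\Phi$ be admissible and $m\in\cI$. Let $\omega:\cI^*\to\cI$ be the inverse of $\Phi'-\Phi'(m)$, and $\psi:=\omega'$. Then $\psi$ is positive and log-concave, and for $s,t\in\cI^*$,
\[
\omega(t)-m=\int_0^t\psi(r)\,dr,\qquad d^\Phi(\omega(s),\omega(t))=\int_s^t(r-s)\psi(r)\,dr.
\]
Moreover, for all real $\gamma,s,t$,
\begin{equation}\label{eq:dexp}
d(e^{\gamma s},e^{\gamma t})=\gamma^2\int_s^t(r-s)e^{\gamma r}\,dr.
\end{equation}
\end{lem}

\begin{proof}
With $h:=1/\Phi''$ we have $\psi=h(\omega)$, and thus $(\log\psi)'=h'(\omega)$. This is non-increasing, because $h$ is concave and $\omega$ is increasing. The first formula holds since $\omega(0)=m$. The second is the change of variable $z=\omega(r)$ in $d^\Phi(a,b)=\int_a^b(\Phi'(z)-\Phi'(a))\,dz$. An integration by parts gives \eqref{eq:dexp}.
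\end{proof}

Let $J\ni0$ be a bounded open interval, and let $g:J\to\R$ be bounded and measurable, with $sg(s)>0$ for $s\neq0$. A \emph{needle} is a function $e(s)=ce^{\gamma s}\one_U(s)$ such that $\int_Jge\,ds=0$, where $c>0$, $\gamma\in\R$, and $U\subset J$ is an open interval containing $0$. We remove small needles from $\psi$ one after the other. The subtraction of an exponential from a log-concave function is also the device behind the description of extreme points in \cite{FG}.

\begin{lem}[Peeling]\label{le:peel}
Let $\psi:J\to\R_+^*$ be bounded and log-concave, with $\int_Jg\psi\,ds=0$. For every $\delta>0$ there is a finite or countable sum $S$ of needles such that
\[
S\le\psi+\delta\quad\text{on }J,\qquad\int_J|g|(\psi-S)_+\,ds\le\delta\int_J|g|\,ds.
\]
\end{lem}

\begin{proof}
If $U\subset J$ is an open interval containing $0$, the sign condition on $g$ shows that $\gamma\mapsto\int_Ug(s)e^{\gamma s}ds$ increases strictly and continuously from $-\infty$ to $+\infty$. Let $\gamma(U)$ be its zero, and let $R:=\sup_J|s|$. Start from $T_0:=0$ and $U_0:=J$. As long as $0\in U_j$, set
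\[
\gamma_j:=\gamma(U_j),\qquad c_j:=\delta e^{-R|\gamma_j|},\qquad T_{j+1}(s):=T_j(s)+c_je^{\gamma_js},\qquad U_{j+1}:=\{\psi>T_{j+1}\}.
\]
A sum of exponentials is log-convex, so $\log\psi-\log T_{j+1}$ is concave. Hence $U_{j+1}$ is an open, possibly empty, subinterval of $U_j$. Each function $c_je^{\gamma_js}\one_{U_j}(s)$ is a needle bounded by $\delta$. Let $S$ be their sum, and let $V$ be the intersection of all the intervals $U_j$ which have been defined.

On $V$ we have $S=\sup_jT_j\le\psi$. If $s\notin V$ and $j$ is the first index with $s\notin U_j$, then $S(s)=T_j(s)$ and $T_{j-1}(s)<\psi(s)\le T_j(s)$. Thus $\psi\le S\le\psi+\delta$ on $J\setminus V$.

We claim that $V$ contains no interval $[-\eps,\eps]$ with $\eps>0$. Otherwise the construction never stops, and for all $j$ and all $\gamma\ge0$,
\[
\int_{U_j}g(s)e^{\gamma s}\,ds\ge\int_0^\eps g(s)e^{\gamma s}\,ds-\int_J|g|\,ds.
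\]
The right hand side is positive for large $\gamma$, so $(\gamma_j)$ is bounded above. Symmetrically, it is bounded below. Then $T_j(0)=\sum_{i<j}c_i\to\infty$, which contradicts $T_j(0)<\psi(0)$.

The interval $V$ therefore lies on one side of $0$, and $g$ has constant sign on $V\setminus\{0\}$. By dominated convergence, $\int_Jg(\psi-S)\,ds=0$. Consequently,
\[
\int_J|g|(\psi-S)_+\,ds=\Big|\int_Vg(\psi-S)\,ds\Big|=\Big|\int_{J\setminus V}g(S-\psi)\,ds\Big|\le\delta\int_J|g|\,ds.\qedhere
\]
\end{proof}

The next theorem adds two statements to the equivalences of \cite[Theorem 4.4]{C06}. It shows that the hypothesis on $\Phi$ cannot be weakened, either in Theorem \ref{th:main} or in the Poisson inequality.

\begin{thm}[Characterisation of the admissible class]\label{th:conv}
For a smooth $\Phi:\cI\to\R$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is affine or admissible.
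\item For all $(E,Q,W)$, inequality \eqref{eq:ent} implies \eqref{eq:phi} for all $f\in\cK(E,\cI)$.
\item For some $\rho>0$, inequality \eqref{eq:pois} holds for all $f\in\cK(\N,\cI)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{1$\Rightarrow$2.} This is Theorem \ref{th:main}; both sides vanish if $\Phi$ is affine.

\emph{2$\Rightarrow$3.} Wu's inequality \cite{W}, that is \eqref{eq:pois} for $u\log u$, has the form \eqref{eq:ent}.

\emph{3$\Rightarrow$1.} Fix $u\in\cI$ and $b\in\R$. Let $X(k):=k-\rho$ and $Y:=X^2-X-\rho$, so that $\D Y=2X$. Under $\cP(\rho)$,
\[
\E X=\E Y=\E XY=0,\quad\E X^2=\E X^3=\rho,\quad\E X^4=3\rho^2+\rho,\quad\E Y^2=\E X^2Y=2\rho^2.
\]
Put $y:=\eps X+\eps^2bY$ and $z:=\D y=\eps+2\eps^2bX$. For the monomials of degrees $2$, $3$ and $4$, the right hand side of \eqref{eq:pois} minus its left hand side, evaluated at $y$, is
\begin{align*}
\rho\,\E z^2-\E y^2&=2b^2\rho^2\eps^4,\\
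\rho\,\E(3yz^2+z^3)-\E y^3&=6b\rho^2\eps^4+O(\eps^5),\\
\rho\,\E(6y^2z^2+4yz^3+z^4)-\E y^4&=3\rho^2\eps^4+O(\eps^5).
\end{align*}
Let $f_\eps(k):=u+y(\min(k,\lfloor\eps^{-1/2}\rfloor))$. It tends to $u$ uniformly as $\eps\to0^+$, so it belongs to $\cK(\N,\cI)$ for small $\eps$. Because of the Poisson tail, the truncation changes $\E y$ and the above expectations by $O(\eps^5)$. Expand $\Phi$ at $u$ to order four. The remainder contributes $O(\E|f_\eps-u|^5+\E|\D f_\eps|^5)=O(\eps^5)$. Dividing \eqref{eq:pois} by $\rho^2\eps^4$ and letting $\eps\to0$, we obtain
\[
\Phi''(u)b^2+\Phi'''(u)b+\tfrac18\Phi''''(u)\ge0\qquad\text{for all }b\in\R.
\]
Hence $\Phi''\ge0$ and $2\Phi'''^2\le\Phi''\Phi''''$. So $1/\Phi''$ is concave on each component of $\{\Phi''>0\}$. A concave function cannot tend to $+\infty$ at a finite point, so no component has an endpoint inside $\cI$. Thus $\{\Phi''>0\}$ is either empty or equal to $\cI$.
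\end{proof}

Theorem \ref{th:main} covers the $A$ and $B$ transforms, and Theorem \ref{th:grad} covers the $C$ transform of a true gradient. Two further extensions are false.

\begin{xpl}[The discrete $C$ transform does not transfer]
On $E=\{-1,0,1\}$, let $Q=\frac12(\delta_{-1}+\delta_1)$ and consider
\[
\Ent_Q^\Phi(f)\le w\sum_{x=\pm1}C^\Phi(f(0),f(x)-f(0)),\qquad w:=\frac{\log2}{4(\sqrt2-1)}<\frac12.
\]
This holds for Boltzmann entropy. Indeed, by homogeneity take $f(\pm1)=1\pm t$ with $|t|<1$. The left hand side is $\sum_{k\ge1}t^{2k}/(2k(2k-1))\le t^2\log2$. The minimum over $f(0)$ of the sum on the right is $4(\sqrt{1+t^2}-1)\ge4(\sqrt2-1)t^2$.

Now let $1/\Phi''(u)=1+\eps-\sqrt{\eps^2+u^2}$ for $u^2<1+2\eps$, which defines an admissible $\Phi$, and let $f(x)=x$. The right hand side is $2w<1$. The left hand side is $\int_0^1(1-u)\Phi''(u)\,du$, which tends to $1$ as $\eps\to0^+$.
\end{xpl}

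\begin{xpl}[Two entropies on the left do not transfer]
For $f:\{0,1\}\to\cI$, let $G_j:=\Ent^\Phi_{\cB(1,j/6)}(f)$. The quantity
\[
6G_1+20G_3+6G_5-15(G_2+G_4)
\]
is the sixth finite difference of $\Phi$ at $f(0)$ with step $(f(1)-f(0))/6$. For $u\log u$ it is non-negative, since $\Phi^{(6)}>0$. On the other hand, $1/\Phi''(u)=1-u^2+2u^4$ defines an admissible $\Phi$ on $(-\frac14,\frac14)$ with $\Phi^{(6)}(0)=-24$. For this $\Phi$, the quantity is negative when $f$ is non-constant and close to $0$.
\end{xpl}

\end{document}
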